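\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,23cm},centering]{geometry}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Ar}{\mathcal{A}^r}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\imG}{im_G}
\renewcommand{\vec}[1]{\bm{#1}}

\begin{document}
\title[A short proof of the neo-Hookean Lavrentiev phenomenon]{A short proof of the Lavrentiev phenomenon in the neo-Hookean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

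\begin{abstract}
We give a short, self-contained proof of the Lavrentiev gap for the three-dimensional
neo-Hookean energy found by Barchiesi, Henao, Mora-Corral and Rodiac. The hypotheses are
unchanged and the gap can be made arbitrarily large. It is realised by a weak $H^1$ limit
of bi-Lipschitz maps with equibounded energy. These maps preserve, up to a fixed dilation,
every sphere centred at the origin, and act on it affinely in stereographic coordinates.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The problem and the main result}

In the neo-Hookean model, the energy stored by a deformation $\vec u:\Om\to\R^3$ of a body
$\Om\subset\R^3$ is
\begin{equation}\label{eq:E}
E(\vec u)=\int_\Om\left[|D\vec u|^2+H(|\det D\vec u|)\right]\dd\vec x .
\end{equation}
Here $|D\vec u|$ is the Frobenius norm, and $H:(0,\infty)\to[0,\infty)$ is convex with
\begin{equation}\label{eq:H}
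\lim_{s\to\infty}\frac{H(s)}{s}=\lim_{s\to0}H(s)=\infty .
\end{equation}
We write $E(\vec u;A)$ for the same integral over $A\subset\Om$, and $B_r$ for $B(\vec 0,r)$.

We adopt the setting of Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR26}. Given a
smooth domain $\tOm\subset\subset\Om$ and an orientation-preserving bi-Lipschitz map
$\vec b:\Om\to\R^3$, the admissible deformations form the class
\begin{equation*}\begin{split}
\mathcal A:=\{\vec u\in H^1(\Om,\R^3)\colon\ &\vec u=\vec b\text{ in }\Om\setminus\tOm,\
\vec u\text{ is one-to-one a.e.},\\
&\det D\vec u>0\text{ a.e.},\ E(\vec u)<\infty\}.
\end{split}\end{equation*}
With $\Om_{\vec b}:=\vec b(\Om)$, the regular ones form the class
\begin{equation*}
\Ar=\Ar(\Om,\tOm,\vec b):=\{\vec u\in\mathcal A\colon \imG(\vec u,\Om)=\Om_{\vec b}\text{ a.e.},\
\vec u^{-1}\in W^{1,1}(\Om_{\vec b},\R^3)\}.
\end{equation*}
The geometric image $\imG$ and the inverse are recalled in Section \ref{sec:inverse}.
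We denote by $\overline{\Ar}$ the closure of $\Ar$ under weak convergence in $H^1$.

An example of Conti and De Lellis \cite{CDL03} shows that regularity can be lost along a
weakly convergent sequence of bounded energy. It was proved in \cite{BHMR26} that this loss
can lower the infimum of $E$. \emph{Our purpose} is to give an elementary proof of that
result, in the following form.

\begin{theorem}\label{th:main}
Let $\Om=B_4$. Let $H$ be a convex function with \eqref{eq:H}, and suppose that there are
$\alpha<\frac13$, $\beta<\frac32$ and $c>0$ for which
\begin{equation}\label{eq:growth}
H(s)\le c\,s^{-\alpha}\quad\text{as }s\to0^+,\qquad
H(s)\le c\,s^{\beta}\quad\text{as }s\to\infty .
\end{equation}
For every $\lambda>0$ one can find a smooth domain $\tOm\subset\subset\Om$ and an
orientation-preserving bi-Lipschitz homeomorphism $\vec b:\Om\to\vec b(\Om)\subset\R^3$ with
\begin{equation}\label{eq:gap}
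\inf\{E(\vec u)\colon\vec u\in\Ar\}\ge\inf\{E(\vec u)\colon\vec u\in\overline{\Ar}\}+\lambda .
\end{equation}
More precisely, there are bi-Lipschitz maps $\vec u_j\in\Ar$ and a map $\vec u_*$ such that
\begin{equation}\label{eq:strong}
\sup_jE(\vec u_j)<\infty,\qquad \vec u_j\rightharpoonup\vec u_*\ \text{ in }H^1,\qquad
\inf_{\Ar}E\ge E(\vec u_*)+\lambda .
\end{equation}
\end{theorem}

We make three comments. First, the infima in \eqref{eq:gap} are finite, so the theorem
contains \cite[Theorem 1.1]{BHMR26}, which asserts strict inequality under the same
hypotheses. The quantitative version \cite[Theorem 3.2]{BHMR26} reaches, with different
boundary data, every $\lambda<2\pi$.

Second, the uniform energy bound in \eqref{eq:strong} matters. It holds for the example of
\cite{BHMR26} too, and it is what separates this phenomenon from cavitation; see
Remark \ref{rem:cav}.

Third, our $\tOm$ is a spherical shell. In Section \ref{sec:variants} we also obtain a gap
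for a star-shaped $\tOm$, and we recover the variant for Sobolev homeomorphisms
\cite[Theorem 4.2]{BHMR26}. Our maps are not axisymmetric, so we do not recover the
axisymmetric variant \cite[Theorem 4.1]{BHMR26}.

\subsection{Gap phenomena and dipoles in elasticity}

The classical source of energy gaps in elasticity is cavitation, studied by Ball
\cite{Ball82}. For energies that force continuity, gaps were found by Foss, Hrusa and Mizel
\cite{FHM03} near the tip of a sector, and by Almi, Kr\"omer and Molchanova \cite{AKM24}
through self-contact. The gap of \cite{BHMR26} is caused by a \emph{dipole}: a cavity opens
at one point and is filled by matter that comes out of another. Such deformations were
introduced in \cite{CDL03} and developed in \cite{BHMR23,BHMR24a,BHZ24,DHM23}. They parallel
the dipoles of Brezis, Coron and Lieb \cite{BCL86} for maps into $\Sf$, a setting in which
the gap is due to Hardt and Lin \cite{HL86}.

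The only earlier proof that we know of is the one in \cite{BHMR26}. From it we keep the idea
of prescribing a dipole outside a shrinking neighbourhood of its singularities. We depart
from it in two respects.

\smallskip
\textbf{(i) The dipole.} In \cite{BHMR26} the Conti--De Lellis map, defined on five regions,
is glued region by region to the recovery sequence constructed in \cite{BHMR24a}. We use a
different dipole. One formula gives the dipole, the approximating sequence and the boundary
datum, and one estimate bounds all their energies.

\smallskip
\textbf{(ii) The lower bound.} The argument of \cite{BHMR26} goes by contradiction and
relies on the compactness and lower semicontinuity theorem for the relaxed energy
\cite[Theorem 1.1]{BHMR24b}. For our dipole both $\tOm$ and its image are thin shells, so it
is enough to integrate the derivative of $\vec u^{-1}$ along rays.

\subsection{Strategy of the proof and plan of the paper}

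As in \cite{BCL86}, the building block is a family of conformal dilations of $\Sf$ that
degenerates from slice to slice. We apply such dilations to concentric spheres, so that the
sphere $\p B_2$ collapses to a point. The two sides of a collapsed sphere need not match, and
we let the dilations concentrate at $2\vec e_1$ on the outer side and at $-2\vec e_1$ on the
inner side. The inverse then has a jump, which every regular competitor must pay for.

Section \ref{sec:prelim} contains an inequality for the inverse and the definition of the
dipole. Theorem \ref{th:main} is proved in Section \ref{sec:proof}, using a bi-Lipschitz
patch of the dipole that is computed in Appendix \ref{app:patch}. The proof requires only
the area formula and standard properties of Sobolev maps. The variants in
Section \ref{sec:variants} are not needed for it.

\section{The inverse deformation and the dipole map}\label{sec:prelim}
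\subsection{The inverse deformation}\label{sec:inverse}

\begin{definition}
For $\vec u\in\mathcal A$, let $\Om_0$ consist of the points $\vec x\in\Om$ with the following
two properties: the approximate differential of $\vec u$ at $\vec x$ exists, is invertible
and equals $D\vec u(\vec x)$; and, on a compact set of density one at $\vec x$, the map
$\vec u$ and its approximate differential agree with a $C^1$ map and its differential. The
\emph{geometric image} of a measurable set $A\subset\Om$ is
$\imG(\vec u,A):=\vec u(A\cap\Om_0)$.
\end{definition}

The set $\Om_0$ has full measure \cite[Theorem 3.1.8]{Federer}, and $\vec u$ is injective on
it \cite[Lemma 3]{HMC10}. By $\vec u^{-1}$ we mean the inverse of $\vec u|_{\Om_0}$. The
area formula (\cite[Theorem 3.2.5]{Federer}, \cite[Proposition 2.6]{MS95}) states that, for
measurable $A\subset\Om$ and Borel $\varphi\ge0$,
\begin{equation}\label{eq:area}
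\int_A\varphi(\vec u(\vec x))\det D\vec u(\vec x)\,\dd\vec x
=\int_{\imG(\vec u,A)}\varphi(\vec y)\,\dd\vec y .
\end{equation}

The next inequality is the familiar comparison between area and Dirichlet energy, which is
also behind the lower bounds in \cite{BHMR23,BHMR24b}.

\begin{lemma}\label{le:inverse}
Let $\vec u\in\Ar(\Om,\tOm,\vec b)$ and $w:=\vec e_1\cdot\vec u^{-1}$. Then
$\vec u^{-1}=\vec b^{-1}$ a.e.\ in $\Om_{\vec b}\setminus\vec b(\tOm)$,
$\imG(\vec u,\tOm)=\vec b(\tOm)$ a.e., and
\[
\int_{\tOm}|D\vec u|^2\,\dd\vec x\ge2\int_{\vec b(\tOm)}|Dw|\,\dd\vec y .
\]
\end{lemma}

\begin{proof}
The first two claims hold because $\vec u$ maps $\Om_0$ injectively onto $\Om_{\vec b}$, up
to a null set, and equals the bi-Lipschitz map $\vec b$ outside $\tOm$.

Outside a set of arbitrarily small measure, a Sobolev map and its gradient agree with a $C^1$
map and its gradient \cite[Section 6.6]{EG}. Also, by \eqref{eq:area}, preimages of null sets
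under $\vec u$ are null. Hence almost all of $\Om$ is covered by countably many measurable
sets $A\subset\Om_0$ such that $(\vec u,D\vec u)=(\vec f,D\vec f)$ on $A$ and
$(\vec u^{-1},D\vec u^{-1})=(\vec g,D\vec g)$ on $\vec u(A)$, with $\vec f,\vec g$ of class
$C^1$. Differentiating $\vec g(\vec f(\vec x))=\vec x$ at the density points of $A$, we get
$D\vec u^{-1}(\vec u(\vec x))=D\vec u(\vec x)^{-1}$ for a.e.\ $\vec x$. By Cramer's rule,
\[
|Dw(\vec u)|\det D\vec u=|\p_2\vec u\times\p_3\vec u|\le\tfrac12|D\vec u|^2\quad\text{a.e.}
\]
We integrate over $\tOm$ and apply \eqref{eq:area}.
\end{proof}

\subsection{The dipole map}\label{sec:dipole}

Let $\vec\sigma:\R^2\cup\{\infty\}\to\Sf$ be the inverse stereographic projection and $m$ its
conformal factor:
\[
\vec\sigma(\zeta):=\frac{(2\zeta_1,\,2\zeta_2,\,1-|\zeta|^2)}{1+|\zeta|^2},\qquad
\vec\sigma(\infty):=-\vec e_3,\qquad m(\zeta):=\frac{2}{1+|\zeta|^2}.
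\]
We write points as $\vec x=(2+t)\,\vec\sigma(\zeta)$ with $t=|\vec x|-2$, and we put
\[
p=p(t):=(1,0)\quad\text{if }t\ge0,\qquad p=p(t):=(-1,0)\quad\text{if }t<0 .
\]
The dipole is the map given by $\vec v(\vec x):=\vec x$ for $|t|\ge1$ and by
\begin{equation}\label{eq:v}
\vec v\big((2+t)\,\vec\sigma(\zeta)\big):=(2+t)\,\vec\sigma\Big(p+\frac{\zeta-p}{|t|}\Big)
\qquad\text{for }0<|t|\le1 .
\end{equation}
It is a homeomorphism of $\R^3\setminus\p B_2$ onto itself. Its inverse jumps across
$\p B_2$: for each $\xi\in\R^2$,
\begin{equation}\label{eq:jump}
\vec v^{-1}\big((2+t)\,\vec\sigma(\xi)\big)=(2+t)\,\vec\sigma\big(p+|t|(\xi-p)\big)
\longrightarrow\pm2\vec e_1\qquad\text{as }t\to0^\pm .
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Enlarging $\alpha$ and $\beta$ if necessary, we assume from now on that
$0\le\alpha<\frac13$ and $1\le\beta<\frac32$. The dipole can be repaired, at bounded cost,
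inside each of the shells
\[
S_\delta:=\{\vec x\in\R^3\colon 2-\delta<|\vec x|<2+\delta\},\qquad\delta\in(0,1).
\]

\begin{theorem}\label{th:patch}
There are orientation-preserving bi-Lipschitz homeomorphisms $\vec b_\delta:\R^3\to\R^3$,
$\delta\in(0,1)$, such that $|\vec b_\delta(\vec x)|=|\vec x|$ for all $\vec x$,
$\vec b_\delta=\vec v$ outside $S_\delta$, and
\begin{equation}\label{eq:bound}
\sup_\delta\int_{B_4}\left[|D\vec b_\delta|^2+(\det D\vec b_\delta)^{-\alpha}
+(\det D\vec b_\delta)^{\beta}\right]\dd\vec x<\infty .
\end{equation}
\end{theorem}

The proof is the computation in Appendix \ref{app:patch}.

Let $\Om=B_4$ and fix $k>0$. As $H$ is continuous, \eqref{eq:growth} gives
\begin{equation}\label{eq:Hglobal}
H(s)\le C(s^{-\alpha}+s^\beta)\qquad\text{for all }s>0 .
\end{equation}
We deduce that
\begin{equation}\label{eq:conv}
\sup_\delta E(k\vec b_\delta)<\infty,\qquad
\vec b_\delta\rightharpoonup\vec v\ \text{ in }H^1(\Om,\R^3)\text{ as }\delta\to0,\qquad
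E(k\vec v)<\infty .
\end{equation}
Indeed, the first claim follows from \eqref{eq:bound} and \eqref{eq:Hglobal}. The second
holds because the $\vec b_\delta$ are bounded in $H^1$ and converge to $\vec v$ a.e. For the
third, let $\delta\to0$ in $E(k\vec v;\Om\setminus S_\delta)\le E(k\vec b_\delta)$.

Set $\Ar_\delta:=\Ar(B_4,S_\delta,k\vec b_\delta)$. The size of the gap is given by the
following estimate.

\begin{theorem}\label{th:quant}
Let $H$ be as in Theorem \ref{th:main}. For every $k>0$,
\[
\liminf_{\delta\to0}\ \inf\{E(\vec u)\colon\vec u\in\Ar_\delta\}\ge E(k\vec v)+128\pi k^2 .
\]
\end{theorem}

\begin{proof}
Let $\vec u\in\Ar_\delta$ and $w:=\vec e_1\cdot\vec u^{-1}\in W^{1,1}(B_{4k})$. For a.e.\
$\vec\omega\in\Sf$, the function $r\mapsto w(r\vec\omega)$ has a locally absolutely continuous
representative on $(0,4k)$, with derivative $Dw(r\vec\omega)\cdot\vec\omega$. By
Lemma \ref{le:inverse} and continuity, this representative equals
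$\vec e_1\cdot\vec v^{-1}(r\vec\omega/k)$ whenever $|r/k-2|\ge\delta$. Therefore
\[
\int_{k(2-\delta)}^{k(2+\delta)}|Dw(r\vec\omega)|\,\dd r\ \ge\ d_\delta(\vec\omega):=
\Big|\vec e_1\cdot\Big(\vec v^{-1}\big((2+\delta)\vec\omega\big)
-\vec v^{-1}\big((2-\delta)\vec\omega\big)\Big)\Big| .
\]
Since $\vec u=k\vec v$ outside $S_\delta$ and $H\ge0$, Lemma \ref{le:inverse} and polar
coordinates give
\[
E(\vec u)\ge E(k\vec v;\Om\setminus S_\delta)+2\int_{kS_\delta}|Dw|\,\dd\vec y
\ge E(k\vec v;\Om\setminus S_\delta)+2k^2(2-\delta)^2\int_{\Sf}d_\delta\,\dd\vec\omega .
\]
The right-hand side does not depend on $\vec u$. By \eqref{eq:jump}, $d_\delta\to4$ a.e.\ as
$\delta\to0$, and $d_\delta\le4$. So the right-hand side tends to
$E(k\vec v)+8k^2\cdot16\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $k$ with $128\pi k^2>\lambda$. By Theorem \ref{th:quant}, there is $\delta$ with
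$\inf_{\Ar_\delta}E\ge E(k\vec v)+\lambda$. Take
\[
\tOm:=S_\delta,\qquad\vec b:=k\vec b_\delta,\qquad\vec u_j:=k\vec b_{\delta/j},\qquad
\vec u_*:=k\vec v .
\]
Each $\vec u_j$ is an orientation-preserving bi-Lipschitz map of $B_4$ onto $B_{4k}$ that
equals $\vec b$ outside $S_\delta$, so it lies in $\Ar_\delta$. Now \eqref{eq:conv} gives
\eqref{eq:strong}, and hence \eqref{eq:gap}.
\end{proof}

\begin{remark}\label{rem:cav}
Without the energy bound in \eqref{eq:strong}, inequality \eqref{eq:gap} already follows from
the radial cavitation of \cite{Ball82}, even if \eqref{eq:growth} fails. Take $\tOm=B_1$ and
$\vec b(\vec x)=k\vec x$ with $k>1$. By \eqref{eq:area} and Jensen's inequality,
$E(\vec u;B_1)\ge|B_1|H(k^3)$ for all $\vec u\in\Ar$. On the other hand, the map
$\vec c(\vec x):=(|\vec x|^3+k^3-1)^{1/3}\vec x/|\vec x|$, extended by $\vec b$ outside $B_1$,
satisfies $\det D\vec c=1$ and $|D\vec c|^2\le1+2k^2|\vec x|^{-2}$ in $B_1$. Thus
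$E(\vec c;B_1)\le|B_1|(1+6k^2+H(1))$, and the difference between the two bounds tends to
infinity with $k$. Replacing $\vec c$ in $B_\e$ by the dilation with the same boundary values
gives maps in $\Ar$ that converge to $\vec c$ in $H^1$. Their energies diverge, however, and
the limit leaves a hole. This mechanism is expressly set aside in
\cite[Section 1.2]{BHMR26}.
\end{remark}

\section{Variants of Theorem \ref{th:main}}\label{sec:variants}

Throughout this section $H$ is as in Theorem \ref{th:main}.

\subsection{A star-shaped subdomain}

When $\tOm$ is a shell, the deformation is also prescribed on an inner ball. This constraint
can be removed by pulling the outer pole to the tip of a thin spike.

\begin{theorem}
There are $\lambda>0$, a smooth star-shaped domain $\tOm\subset\subset B_4$ and a datum
$\vec b$ for which the conclusions of Theorem \ref{th:main} hold.
\end{theorem}

\begin{proof}
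Let $M:=E(\vec v;B_2)+2$ and fix $L$ with $4\pi(L-3)>M$. The scaling
$\vec u\mapsto\vec u(L\,\cdot)/L$ multiplies energies by $L^{-3}$, so we may work in
$\Om=B_{4L}$. Points have zero capacity in $\Sf$. Hence, for small $\theta>0$, there is a
smooth $h:\Sf\to[1,L]$ with $h(\vec e_1)=L$ and $\int_{\Sf}|\nabla h|^2\le\theta$, which
equals $1$ outside the cap of radius $\theta$ about $\vec e_1$. Let $K$ be the cone over this
cap. The map $\vec T(\vec x):=h(\vec x/|\vec x|)\,\vec x$ is bi-Lipschitz, with
$|D\vec T^{-1}|\le\sqrt3+|\nabla h|$ and $\det D\vec T^{-1}=h^{-3}$. We take
\[
\tOm:=\vec T(B_{2+\delta}),\qquad\vec b:=\vec b_\delta\circ\vec T^{-1},\qquad
\vec u_j:=\vec b_{\delta/j}\circ\vec T^{-1},\qquad\vec u_*:=\vec v\circ\vec T^{-1},
\]
where first $\theta$ and then $\delta$ will be chosen small. As before, $\vec u_j\in\Ar$ and
the first two properties in \eqref{eq:strong} hold. All maps in $\Ar$ equal $\vec u_*$
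outside $\tOm$. It therefore suffices to show that $E(\vec u_*;\tOm)\le M-1$ and that
$E(\vec u;\tOm)>M$ for all $\vec u\in\Ar$.

In $K\cap\{-1<t<0\}$ we have $|\zeta-p|\ge1$, so $\xi=p+(\zeta-p)/|t|$ satisfies
$m(\xi)\le Ct^2$. By \eqref{eq:grad} with $a_1=a_2=|t|$, the gradient $D\vec v$ is bounded in
$K\cap B_2$, uniformly in $\theta$. Since $\vec T$ is the identity outside $K$,
\eqref{eq:Hglobal} gives
\[
E(\vec u_*;\vec T(B_2))\le E(\vec v;B_2)+C(L)\int_{K\cap B_2}
\left[1+|\nabla h|^2+(\det D\vec v)^{-\alpha}+(\det D\vec v)^\beta\right]\dd\vec x .
\]
The last two terms are integrable in $B_2$ by \eqref{eq:bound}, so the integral tends to zero
with $\theta$. Thus $E(\vec u_*;\tOm)\le M-1$ if $\theta$, and then $\delta$, are small.

Suppose that $\vec u\in\Ar$ and $E(\vec u;\tOm)\le M$, and let
$w:=\vec e_1\cdot\vec u^{-1}$. The set $P:=\tOm\setminus B_3$ lies in $K\cap B_{3L}$. By
\eqref{eq:H}, $s\le H(s)/(2M)+C$ for all $s>0$. Hence \eqref{eq:area} yields
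$|\imG(\vec u,P)|\le\frac12+C|P|\le1$ for small $\theta$. Moreover, $w\le3$ a.e.\ in
$B_{2+\delta}\setminus\imG(\vec u,P)$. So, for $\vec\omega$ outside a subset of $\Sf$ of area
at most $\pi$, we have $w(r\vec\omega)\le3$ for a set of radii $r\in(1,2)$ of positive
measure. On the other hand, the value of $w$ at $(2+\delta)\vec\omega$ is
$\vec e_1\cdot\vec T(\vec v^{-1}((2+\delta)\vec\omega))$, which tends to $2L$ a.e.\ by
\eqref{eq:jump}. For small $\delta$ it exceeds $L$ outside a set of area at most $\pi$.
Integrating along the remaining rays and using Lemma \ref{le:inverse}, we obtain
$M\ge2\int_{B_{2+\delta}}|Dw|\,\dd\vec y\ge4\pi(L-3)$, against the choice of $L$. The
smallness conditions on $\theta$ and $\delta$ did not depend on $\vec u$, so the proof is
complete.
\end{proof}

\subsection{Sobolev homeomorphisms and their weak closure}

Following \cite[Section 4.2]{BHMR26}, let $\mathcal H$ be the class of homeomorphisms
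$\vec u\in H^1$ of $\Om$ onto $\Om_{\vec b}$ that map null sets to null sets, equal $\vec b$
outside $\tOm$, and satisfy $E(\vec u)\le E(\vec b)$. Here $H(0):=\infty$. Let
$\overline{\mathcal H}$ be its weak closure in $H^1$.

\begin{theorem}
Let $\Om=B_4$. For every $\lambda>0$ there are $\tOm$ and $\vec b$ as in
Theorem \ref{th:main} such that
$\inf_{\mathcal H}E\ge\inf_{\overline{\mathcal H}}E+\lambda$.
\end{theorem}

\begin{proof}
We use two known facts about an $H^1$ homeomorphism of a domain in $\R^3$. Its Jacobian is
either nonnegative a.e.\ or nonpositive a.e.\ \cite{HM10}. If its Jacobian is positive a.e.,
then its inverse is in $W^{1,1}_{\mathrm{loc}}$ \cite{CHM10}. Since maps in $\mathcal H$ have
finite energy, preserve null sets and equal $\vec b$ near $\p\Om$, it follows that
$\mathcal H\subset\Ar$.

Take $k$, $\delta$, $\tOm$ and $\vec u_j$ from the proof of Theorem \ref{th:main}, but now set
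$\vec b(\vec x):=k\vec R(|\vec x|)\vec b_\delta(\vec x)$. Here $\vec R(r)$ is the rotation
about $\vec e_3$ by the angle $\pi N(r-2+\delta)/\delta$ if $|r-2|<\delta$, and the identity
otherwise, with $N\in\mathbb N$. This does not change $\Ar$. In $S_\delta$ we have
$|D\vec b|\ge k\pi N\delta^{-1}|\vec e_3\times\vec b_\delta|-k|D\vec b_\delta|$, so
$E(\vec b)\ge\sup_jE(\vec u_j)$ for large $N$. Then $\vec u_j\in\mathcal H$ for all $j$, and
\eqref{eq:strong} gives the claim.
\end{proof}

\appendix

\section{The bi-Lipschitz patch}\label{app:patch}

On the spheres $t=\pm\delta$, the map $\vec v$ spreads a disc of radius about $\delta$,
centred at $\zeta=(\pm1,0)$, over most of the sphere. We must pass from one disc to the other
within a layer of thickness $2\delta$. Sliding the disc would cost an energy of order
$1/\delta$. Instead, we stretch it into a strip of size $1\times\delta$ that joins the two
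centres, and then shrink the strip towards its other end. The gradient is then of order
$1/\delta$ on a volume of order $\delta^2$, which has bounded cost. This is loosely analogous
to the compression waves of Michor and Mumford \cite{MM05}.

\begin{proof}[Proof of Theorem \ref{th:patch}]
We use the notation of Section \ref{sec:dipole}. The constants $C$ depend on neither $t$ nor
$\delta$.

\medskip
\textbf{Step 1: definition of $\vec b_\delta$.}
Define two scale factors by
\[
(a_1,a_2):=\begin{cases}
\big(|t|,\ |t|\big)&\text{if }\delta\le|t|\le1,\\[3pt]
\Big(\big(1-(1-\delta^{1/4})|t|/\delta\big)^4,\ \delta\Big)&\text{if }|t|\le\delta .
\end{cases}
\]
They are Lipschitz functions of $t$, and $\delta\le a_2\le a_1\le1$. We set
$\vec b_\delta(\vec x):=\vec x$ for $|t|\ge1$ and, for $|t|\le1$,
\begin{equation}\label{eq:bdelta}
\vec b_\delta\big((2+t)\,\vec\sigma(\zeta)\big):=(2+t)\,\vec\sigma(\xi),\qquad
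\xi_i:=p_i+\frac{\zeta_i-p_i}{a_i}\quad(i=1,2),
\end{equation}
with $\xi=\infty$ when $\zeta=\infty$. Note that
\begin{equation}\label{eq:compare}
|\zeta-p|\le|\xi-p|\le|\zeta-p|/a_2 .
\end{equation}
The map $\vec b_\delta$ is continuous at $|t|=1$ because $\xi=\zeta$ there, and at
$\zeta=\infty$ by \eqref{eq:compare}. It is also continuous at $t=0$: although $p_1$ jumps,
$a_1(0)=1$, so both sides give $\xi=(\zeta_1,\zeta_2/\delta)$. It maps each sphere centred at
the origin bijectively onto itself, and is therefore a homeomorphism of $\R^3$. By
\eqref{eq:v}, it equals $\vec v$ outside $S_\delta$.

\medskip
\textbf{Step 2: the gradient and the bi-Lipschitz property.}
Let $Z$ be the union of the half-line $\{\zeta=\infty\}$ and the five spheres
$t\in\{0,\pm\delta,\pm1\}$. Outside $Z$ the map $\vec b_\delta$ is smooth. The frames
$(\p_1\vec\sigma/m,\,\p_2\vec\sigma/m,\,\vec\sigma)$ are orthonormal and positively oriented.
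For $|t|<1$, in the frame at $\zeta$ for the domain and the frame at $\xi$ for the target,
\[
D\vec b_\delta=\begin{pmatrix}
q/a_1&0&(2+t)\,m(\xi)\,\p_t\xi_1\\
0&q/a_2&(2+t)\,m(\xi)\,\p_t\xi_2\\
0&0&1
\end{pmatrix},\qquad
q:=\frac{m(\xi)}{m(\zeta)},\qquad\p_t\xi_i=-\frac{a_i'}{a_i}(\xi_i-p_i).
\]
Since $|\xi-p|^2\le2(1+|\xi|^2)=4/m(\xi)$, we find
\begin{equation}\label{eq:grad}
J:=\det D\vec b_\delta=\frac{q^2}{a_1a_2},\qquad
|D\vec b_\delta|^2\le1+2\,\frac{a_1}{a_2}\,J+36\,m(\xi)\sum_{i=1}^2\Big(\frac{a_i'}{a_i}\Big)^2 .
\end{equation}
For any $z\in\R^2$, the ratio of $1+|z|^2$ to $1+|z-p|^2$ lies in $[\frac13,3]$. Hence
\eqref{eq:compare} gives $a_2^2/9\le q\le9$, and so
\begin{equation}\label{eq:J}
a_2^3/81\le J\le81/a_2^2 .
\end{equation}
Thus $J>0$ and, for fixed $\delta$, both $D\vec b_\delta$ and its inverse matrix are bounded.
As $\vec b_\delta(Z)=Z$, the maps $\vec b_\delta$ and $\vec b_\delta^{-1}$ are continuous on
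$\R^3$ and smooth with bounded gradient outside $Z$. Almost every segment meets $Z$ in
finitely many points, so both maps are Lipschitz.

\medskip
\textbf{Step 3: the energy bound.}
We have $\dd\vec x=(2+t)^2\,\dd t\,\dd\mu$, where $\dd\mu:=m(\zeta)^2\,\dd\zeta$ is the area
measure of $\Sf$. For fixed $t$, we have $\dd\zeta_i=a_i\,\dd\xi_i$, and so
\begin{equation}\label{eq:int1}
\int_{\R^2}J\,\dd\mu=\int_{\R^2}m(\xi)^2\,\dd\xi=4\pi .
\end{equation}
Next, we bound $m(\zeta)$ by $2/(1+\zeta_1^2)$, integrate in $\zeta_2$, and use the
Cauchy--Schwarz inequality:
\begin{equation}\label{eq:int2}
\int_{\R^2}m(\xi)\,\dd\mu
\le\int_\R\frac{2\pi a_2}{\sqrt{1+\xi_1^2}}\,\frac{4\,\dd\zeta_1}{(1+\zeta_1^2)^2}
\le Ca_2\Big(\int_\R\frac{\dd\zeta_1}{1+\xi_1^2}\Big)^{1/2}=Ca_2\sqrt{\pi a_1}.
\end{equation}
By \eqref{eq:J}, $J^{-\alpha}\le Ca_2^{-3\alpha}$ and $J^\beta\le Ca_2^{2-2\beta}J$. Together
with \eqref{eq:grad}, \eqref{eq:int1} and \eqref{eq:int2}, this shows that
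$\int_{\R^2}[\,|D\vec b_\delta|^2+J^{-\alpha}+J^\beta\,]\,\dd\mu\le C\,G(t)$, where
\[
G(t):=\frac{a_1}{a_2}+a_2\sqrt{a_1}\,\sum_{i=1}^2\Big(\frac{a_i'}{a_i}\Big)^2
+a_2^{-3\alpha}+a_2^{2-2\beta}.
\]
For $\delta<|t|<1$,
\[
G(t)=1+2|t|^{-1/2}+|t|^{-3\alpha}+|t|^{2-2\beta},
\]
and this function is integrable on $(-1,1)$ because $\alpha<\frac13$ and $\beta<\frac32$. For
$0<|t|<\delta$ we have $a_2=\delta$, $a_2'=0$ and $|a_1'|\le4a_1^{3/4}/\delta$, whence
\[
G(t)\le\frac1\delta+\frac{16}{\delta}+\delta^{-3\alpha}+\delta^{2-2\beta}\le\frac{19}{\delta}.
\]
Therefore $\int_{-1}^1G\,\dd t$ is bounded independently of $\delta$. Since $\vec b_\delta$ is
the identity for $|t|\ge1$, this proves \eqref{eq:bound}.
\end{proof}

\end{document}
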